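# Gravity with a dark extra dimension as a limit of invertible spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which solutions of five-dimensional vacuum gravity with an extra dimension of zero proper length persist when that dimension is given a small length. The degenerate field equations by themselves admit every four-metric. A limit of invertible solutions, however, must be torsion-free and must carry a Killing lapse and shift, even if the approximating solutions have no symmetry. For transversal limits we obtain a necessary and sufficient condition, which supplies the missing emergent Einstein equations. For static spherical halos these equations give an exact first-order law for the circular velocity $V$, with no equation of state assumed. If the rotation curve falls more slowly than Kepler's at a single radius, it consists of a flat plateau followed by a Keplerian decline. It then coincides with the Jaffe profile up to a relative error of order $V^2/c^2$.

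## I. Introduction

Extra dimensions are usually hidden by making them small. First-order gravity offers another possibility, since its field equations are polynomial and remain meaningful when the vielbein is not invertible [1–3]. Sengupta [4] used this to introduce a dark fifth dimension, whose proper length is exactly zero. He solved the five-dimensional Hilbert-Palatini equations in this sector and proposed that the undetermined connection components replace dark matter. The construction has since been extended to Lovelock terms [5], to two emergent dimensions [6] and to further galactic metrics [7].

The proposal lacks a closed set of equations. Its emergent Einstein equations contain an arbitrary traceless tensor. Flat rotation curves are inferred in [4] from a dimensional estimate and an ideal fluid ansatz. In [7] they follow from two imposed conditions, one on the equation of state and one on the metric. The relation to the invertible phase is also unsettled. Invertible perturbations are set aside in [4], and the zero-length limit is regarded as singular in [4–6] (see also [8]).

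Here we keep the action and the degenerate vielbein of [4], and add one physical requirement: a dark solution should be a limit of invertible solutions. A solution that fails this test cannot be continued to a circle of small nonzero length.

We first show that, without this requirement, every four-metric is a solution. We then derive the condition for being a limit (Result 1), which fixes the tensor left arbitrary in [4]. From it we classify the static spherical halos (Result 2) and obtain their rotation curves in closed form (Result 3). For small velocities the flat curves are

$$V^2(r)\simeq\frac{V_0^2}{1+r/r_*},$$

and we bound the error. This law is derived from the vacuum equations. It also corrects the conclusion of [4], since the plateau ends at $r\sim r_*$ and does not extend to infinity.

Several ingredients are known. In Riemannian geometry, collapse with bounded curvature produces symmetries [9], a fact used for stationary vacuum spacetimes in [10]. Our proof for indefinite signature is a direct holonomy estimate that ends in the Killing transport equations [11]. Killing initial data and their developments are taken from [12]. The five-metrics behind our halos are the known Kaluza-Klein solitons [13]. To our knowledge, the criterion for dark solutions and the resulting velocity law are new.

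## II. The fundamental theory

The fields are a vielbein $\hat e^I$ and a connection $\hat w^{IJ}$, both smooth, on $\Sigma\times S^1$. Here $\Sigma$ is a connected four-manifold without boundary, with coordinates $x^a$, and $v\sim v+2\pi$ is the fifth coordinate. The internal index is $I=(i,4)$, and $\eta=\mathrm{diag}(-1,1,1,1,\sigma)$ with $\sigma=\pm1$. We set $c=1$ and omit wedge products.

The Lagrangian $\epsilon_{IJKLM}\hat e^I\hat e^J\hat e^K\hat R^{LM}$ gives

$$\epsilon_{IJKLM}\,\hat e^I\hat e^J\hat T^K=0,\qquad \epsilon_{IJKLM}\,\hat e^I\hat e^J\hat R^{KL}=0,\tag{1}$$

where $\hat T^I=\hat D\hat e^I$. For an invertible vielbein these state that the torsion and the Ricci tensor vanish. A *dark solution* is a solution of (1) with

$$\hat e^i=e^i_a\,dx^a,\qquad \hat e^4=0,\qquad \det e\neq0 .\tag{2}$$

The tetrad $e^i_a$ defines the emergent metric $g_{ab}$ and is used to convert indices. The symbols $\nabla$, $R_{ab}$, $R$ and $\bar w$ refer to the Levi-Civita connection of $g$.

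### A. General solution to the field equations

When neither free index equals 4, the first equation in (1) gives $e^ie^j\hat T^4=0$ for all $i,j$. Hence $\hat T^4=\hat w^4{}_je^j=0$. By Cartan's lemma, $\hat w^i{}_4$ has no $dv$ component and is given by a symmetric tensor $M_{ab}$.

When one free index equals 4, we have $\epsilon_{ijkl}e^ie^j\hat T^k=0$. The part containing $dv$ says that the matrix $\hat D_ve^k_a$ equals its trace times the identity, so it vanishes. Thus $g$ is independent of $v$, and a periodic Lorentz rotation makes $\partial_ve^i_a=0=\hat w_v^{ij}$. The remaining part says that the contortion is traceless. In this gauge,

$$\hat w^{ij}=\bar w^{ij}+K_a{}^{ij}dx^a,\qquad \hat w^i{}_4=M^i{}_a\,dx^a,\qquad K^a{}_{ab}=0.\tag{3}$$

Let $\chi=M^a{}_a$. The parts of the second equation in (1) that contain $dv$ reduce to $\partial_vM_{ab}=0$. The other parts are

$$R+K_{abc}K^{bac}=\sigma\,(\chi^2-M_{ab}M^{ab}),\qquad \nabla^bM_{ab}=\nabla_a\chi .\tag{4}$$

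The contortion drops out of the last equation because it is traceless and $K_{abc}M^{bc}=0$. These are the constraints found in [4], and they exhaust the content of (1).

### B. Freedom in the emergent metric

Take any tetrad on $\Sigma$, and set $M_{ab}=0$ and $K_{abc}=\epsilon_{abcd}L^d$. Then (4) reduces to $R+6L_aL^a=0$. Choose constant null vectors $l^i,m^i$ with $l\cdot m=-1$. For any function $F(x,v)$,

$$L^i=e^{F}l^i+\tfrac1{12}R\,e^{-F}m^i\tag{5}$$

solves this equation.

Thus every four-metric with a global tetrad is a dark solution, and no rotation curve is preferred by (1). The example also shows that the contortion can depend on $v$, contrary to a claim in [4].

## III. Dark solutions as limits of invertible ones

We call a dark solution a *limit* if there are invertible solutions $(\hat e_n,\hat w_n)$ of (1) on $\Sigma\times S^1$ that converge to it uniformly on compact sets, together with their first and second derivatives. The members of the sequence may depend on $v$, and no rate of convergence is assumed.

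A limit is *transversal* if, in addition, $|\hat e_{n,v}|\le C\,|\det\hat e_n|$ on each compact set, with $C$ independent of $n$. This means that the fifth leg does not become tangent to the four large directions as it shrinks.

Norms are Euclidean norms of components. All constructions below are made on compact subsets of $\Sigma$ for large $n$, and $o(1)$ denotes a quantity that tends to zero uniformly there.

### A. Torsion and curvature

Since $\hat T_n=0$, the limit has $\hat T=0$, and therefore $K=0$. In the gauge (3), its vielbein and connection are independent of $v$ and have no $dv$ components.

The four vectors $\hat e^I_{n,a}$ span a hyperplane close to the one orthogonal to the internal basis vector $E_4$. We rotate its unit normal to $E_4$. This gauge transformation tends to the identity with two derivatives, so $\hat e_n$ still converges in $C^2$ and $\hat w_n$ in $C^1$. The vielbein becomes

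$$\hat e_n^i=e^i_{n,a}(dx^a+\beta_n^a\,dv),\qquad \hat e^4_n=N_n\,dv,\tag{6}$$

with $N_n,\beta_n\to0$ in $C^2$. Invertibility means $N_n\ne0$. After passing to a subsequence and reversing $v$ if necessary, we have $N_n>0$. Transversality becomes $|\beta_n|\le CN_n$.

Write $\hat R_n^{IJ}=\frac12W_n^{IJ}{}_{KL}\,\hat e_n^K\hat e_n^L$. Although $\hat e_n$ degenerates, all components of $W_n$ converge:

(a) The components $W_n^{IJ}{}_{kl}$ converge because $\hat R^{IJ}_{n,ab}$ and $e^i_{n,a}$ do.

(b) The components $W_{n\,ijk4}$ converge by the pair symmetry of a torsion-free curvature.

(c) The rest converge because Ricci-flatness gives $W_n^4{}_{ij4}=W_n^k{}_{ikj}$.

The limit $W$ is independent of $v$. From (3) with $K=0$, the components that we need are

$$\begin{aligned}W^4{}_{bac}&=-\sigma(\nabla_aM_{cb}-\nabla_cM_{ab}),\\ W^4{}_{ba4}&=R_{ab}-\sigma(\chi M_{ab}-M_{ac}M^c{}_b).\end{aligned}\tag{7}$$

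### B. Holonomy of the dark circle

Fix an auxiliary Riemannian metric on $\Sigma$. For each $x\in\Sigma$ we define a loop $\gamma(\tau)$ based at $(x,0)$, with two legs. The first leg follows the vector field $\partial_v-\beta_n^a\partial_a$ from $v=0$ to $v=2\pi$. The second returns to $x$ within the slice $v=0$, along the short auxiliary geodesic.

Since $\beta_n\to0$ in $C^1$, the loop tends to the circle over $x$. Its variation field $J_a=\partial\gamma/\partial x^a$ tends to $\partial_a$.

We combine the fields into a Poincaré connection $\mathcal A_n$. Its curvature $\mathcal F_n$ has no translational part, because the torsion vanishes. Let $\Theta(\tau)$ solve $\dot\Theta=\Theta\,\mathcal A_n(\dot\gamma)$ with $\Theta(0)=1$, and let $H_n(x)$ be its value at the end of the loop. As $6\times6$ matrices,

$$\mathcal A_n=\begin{pmatrix}\hat w_n&\hat e_n\\0&0\end{pmatrix},\quad \mathcal F_n=\begin{pmatrix}\hat R_n&0\\0&0\end{pmatrix},\quad \Xi_n\equiv H_n-1=\begin{pmatrix}\lambda_n&\xi_n\\0&0\end{pmatrix}.\tag{8}$$

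The limiting fields have no $dv$ components, so $\Theta=1+o(1)$ along the whole loop. Direct differentiation gives

$$\partial_\tau\!\left[(\partial_a\Theta)\Theta^{-1}-\Theta\,\mathcal A_n(J_a)\,\Theta^{-1}\right]=\Theta\,\mathcal F_n(J_a,\dot\gamma)\,\Theta^{-1}.$$

Integrating around the loop, on which $J_a$ is continuous, we find

$$\partial_a\Xi_n+[\mathcal A_{n,a},\Xi_n]=\left(\oint\Theta\,\mathcal F_n(J_a,\dot\gamma)\,\Theta^{-1}d\tau\right)H_n .\tag{9}$$

We now compare $\xi_n$ with the length $\ell_n=\oint|\hat e_n(\dot\gamma)|\,d\tau$. On the first leg, $\hat e_n(\dot\gamma)=N_nE_4$. Its integral is $\nu_nE_4$ with $\nu_n>0$, and no cancellation occurs because $N_n>0$.

Parametrize the second leg on a unit interval. There $\hat e_n(\dot\gamma)$ has no component along $E_4$. It equals $X_n+o(1)|X_n|$, where $X_n^i$ is the displacement that closes the loop. Hence $\ell_n=\nu_n+(1+o(1))|X_n|$, and

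$$\xi_n=\oint\hat e_n(\dot\gamma)\,d\tau+o(1)\,\ell_n=(X_n^i,\nu_n)+o(1)\,\ell_n .\tag{10}$$

It follows that $0<\ell_n\le2|\xi_n|$ for large $n$.

On the right side of (9) we have $\hat R_n(J_a,\dot\gamma)=W_n\big(\hat e_n(J_a),\hat e_n(\dot\gamma)\big)$. Replacing $W_n$, $\hat e_n(J_a)$, $\Theta$ and $H_n$ by their limits makes an error $o(1)\ell_n$. On the left side, replacing $\mathcal A_n$ by its limit $\mathcal A$ makes an error $o(1)|\Xi_n|$. Using (10), we obtain

$$\partial_a\Xi_n+[\mathcal A_a,\Xi_n]=\begin{pmatrix}W(e_a,\xi_n)&0\\0&0\end{pmatrix}+o(1)\,|\Xi_n|,\tag{11}$$

where $W(e_a,\xi)^I{}_J=W^I{}_{JkL}\,e^k_a\,\xi^L$. The error is small *relative to* $\Xi_n$, however fast the circle shrinks.

### C. Effective field equations

Fix $x_0\in\Sigma$ and divide $\Xi_n$ by the nonzero constant $|\Xi_n(x_0)|$. Apply Grönwall's inequality to (11) along paths from $x_0$. The rescaled matrices and their first derivatives are then bounded on compact sets.

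By the Arzelà-Ascoli theorem and a diagonal argument, a subsequence converges on all of $\Sigma$ to a nonzero pair $(\lambda,\xi)$. Passing to the limit in the integrated form of (11) gives

$$\hat D_a\xi^I=\lambda^I{}_j\,e^j_a,\qquad \hat D_a\lambda=W(e_a,\xi).\tag{12}$$

The solution is smooth, because the coefficients are. Since $1+\lambda_n$ preserves $\eta$ and $\lambda_n\to0$, the limit $\lambda_{IJ}$ is antisymmetric. If $\xi$ vanished identically, the first equation and antisymmetry would force $\lambda=0$. Hence $\xi\not\equiv0$.

Write $\xi^I=(\beta^i,N)$. Equation (10) shows that $N\ge0$. The first equation in (12) reads

$$\lambda^c{}_a=\nabla_a\beta^c+NM^c{}_a,\qquad \lambda^4{}_a=\nabla_aN-\sigma M_{ac}\beta^c .$$

The $(4,b)$ component of the second reads

$$\nabla_a\lambda^4{}_b-\sigma M_{ac}\lambda^c{}_b=W^4{}_{bac}\beta^c+W^4{}_{ba4}N .$$

The antisymmetry of $\lambda_{ab}$ gives the first equation below. Substituting $\lambda$ and (7) into the last relation gives the second:

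$$\nabla_a\beta_b+\nabla_b\beta_a=-2NM_{ab},\tag{13a}$$

$$NR_{ab}=\nabla_a\nabla_bN+\sigma\left[N(\chi M_{ab}-2M_{ac}M^c{}_b)-\mathcal L_\beta M_{ab}\right].\tag{13b}$$

These are the equations for Killing initial data [12]. Two further properties will be needed.

**(a) If $|\beta|\le CN$ on compact sets, then $N>0$ everywhere.** Suppose that $N(x_1)=0$. Since $N$ is smooth and nonnegative, it vanishes to second order at $x_1$, and then so does $\xi$. The first equation in (12) gives $\lambda(x_1)=0$. A solution of the linear system (12) that vanishes at one point vanishes everywhere, which is a contradiction.

For a transversal limit, $|X_n|\le C\int|\beta_n|\,dv\le C'\nu_n$, where the integral is along the first leg. By (10), the hypothesis of (a) then holds.

**(b) Symmetries of the sequence are inherited.** Suppose that the five-metrics of the sequence are invariant under a group that acts on $\Sigma$ and preserves some Riemannian metric. We use that metric as the auxiliary one, so that the group maps loops to loops. As a tangent vector, $\xi_n$ depends only on the loop and the five-metric. Its normal and tangential parts are therefore invariant, and so are $N$ and $\beta$.

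### D. Construction of the invertible solutions

Conversely, consider a dark solution with $K=0$ for which (13) has a solution with $N>0$. On $\Sigma\times\mathbb R$ define the Killing development [12]

$$d\hat s^2=g_{ab}(dx^a+\beta^ady)(dx^b+\beta^bdy)+\sigma N^2dy^2 .\tag{14}$$

By (13a), the slices of constant $y$ have second fundamental form $M_{ab}$. The tangential Ricci components of (14) are

$$R_{ab}-N^{-1}\nabla_a\nabla_bN-\sigma\left(\chi M_{ab}-2M_{ac}M^c{}_b-N^{-1}\mathcal L_\beta M_{ab}\right),$$

and they vanish by (13b). The remaining components vanish by the Gauss and Codazzi equations together with (4). Thus (14) is Ricci-flat.

The vielbein $\big(e^i_a(dx^a+\beta^ady),\,N\,dy\big)$ and its torsion-free connection have coefficients independent of $y$. Setting $y=\varepsilon v$ therefore gives an invertible solution on $\Sigma\times S^1$, in which every $dv$ component is proportional to $\varepsilon$. As $\varepsilon\to0$, it converges with all derivatives to the given dark solution, and the limit is transversal.

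We have proved the following.

**Result 1.** *Every limit of invertible solutions has $K=0$ and admits a nonzero solution $(N,\beta)$ of (13) with $N\ge0$. A dark solution is a transversal limit if and only if $K=0$ and (13) has a solution with $N>0$.*

## IV. Structure of the emergent theory

### A. Effective Einstein equations

For a transversal limit, (13b) determines the whole Ricci tensor, whereas (4) constrains only its trace. The quantity that is arbitrary in [4] is now fixed:

$$R_{ab}-\sigma(\chi M_{ab}-M_{ac}M^c{}_b)=\frac{\nabla_a\nabla_bN-\sigma\mathcal L_\beta M_{ab}}{N}-\sigma M_{ac}M^c{}_b .$$

The fields $N$ and $\beta$ record the profile with which the circle shrinks. The circle itself has zero length, and all emergent fields are independent of $v$.

The axial contortion does not survive. Both halo models of [4] require it, so neither is a limit. The field $M_{ab}$ does survive, and it is essential in Sec. V.

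### B. Propagating modes

Take $\sigma=+1$ and a region where $\phi^2\equiv N^2+\beta_a\beta^a>0$. With $\mathsf A_a=\beta_a/\phi^2$, the metric (14) can be rewritten as

$$d\hat s^2=\tilde g_{ab}dx^adx^b+\phi^2(dy+\mathsf A_adx^a)^2,\qquad g_{ab}=\tilde g_{ab}+\phi^2\mathsf A_a\mathsf A_b .\tag{15}$$

The fields $(\tilde g,\mathsf A,\phi)$ obey the standard Kaluza-Klein zero-mode equations [14]. There is no massive tower, but a vector and a scalar propagate along with the graviton.

The emergent metric is $g$, not $\tilde g$. A shift $\mathsf A\to\mathsf A+d\psi$ tilts the slice within the same five-geometry, and it changes both $g$ and $M$. Once the zero-mode fields are given, $g$ thus contains the single free function $\psi$. In Sec. II B it was entirely free.

## V. Prediction of flat rotation curves

We now take a spacelike fifth dimension, $\sigma=+1$. By a *halo* we mean a limit of invertible solutions whose five-metrics are spherically symmetric and static, that is, invariant under translations and reflection of $t$. These metrics may depend on $v$, and transversality is not assumed. The emergent metric is

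$$ds^2=-A(r)^2dt^2+B(r)^2dr^2+r^2d\Omega^2,\tag{16}$$

with $A,B>0$ and $r$ in an open interval of positive numbers.

The squared speed of a circular geodesic, as measured by a static observer, is $V^2=u\equiv rA'/A$. We call the halo attractive if $u>0$ at some radius.

### A. The velocity law

By property (b) of Sec. III C, we have $N=N(r)$ and $\beta=b(r)\partial_r$. The angular component of (13a) is $b=-rNM^\theta{}_\theta$. Property (a) then gives $N>0$. Hence the metric

$$d\hat s^2=-A^2dt^2+r^2d\Omega^2+h,\qquad h=B^2(dr+b\,dy)^2+N^2dy^2,\tag{17}$$

is Ricci-flat. This is a warped product over the two-metric $h$. If $\kappa$ is the Gauss curvature of $h$, its vacuum equations are

$$\mathrm{div}(r^2\,\mathrm{grad}A)=0,\qquad \mathrm{div}(Ar\,\mathrm{grad}\,r)=A,\qquad \kappa h=\frac{\mathrm{Hess}\,A}{A}+\frac{2\,\mathrm{Hess}\,r}{r}.$$

Define a radial coordinate $s$ by $ds/dr=BN$, and let $U=N^2+B^2b^2$. A shift of $y$ by a function of $r$ gives $h=U\,d\bar y^2+ds^2/U$. Then $\kappa=-\frac12U_{ss}$, and any function $F(s)$ has $\mathrm{Hess}\,F=F_{ss}\,ds\otimes ds+\frac12U_sF_s\,h$. The vacuum equations become

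$$(r^2UA_s)_s=0,\qquad (ArUr_s)_s=A,\qquad (Ar^2U_s)_s=0,\qquad \frac{A_{ss}}A+\frac{2r_{ss}}r=0.\tag{18}$$

Let $dz=A\,ds$ and $P=A^2r^2U>0$. With a suitable origin for $z$, the first three equations integrate to

$$\frac{A_z}{A}=\frac pP,\qquad \frac{r_z}{r}=\frac zP,\qquad \frac{U_z}{U}=\frac{2q}P,\tag{19}$$

where $p$ and $q$ are constants. By the definition of $P$ we then have $P_z=2(z+p+q)$. Thus $P=z^2+2(p+q)z+P_0$ for some constant $P_0$.

In terms of $\alpha=p/P$ and $\varrho=z/P$, the fourth equation in (18) is

$$0=\alpha_z+2\alpha^2+2(\varrho_z+\varrho^2+\alpha\varrho)=\frac{2(P_0-pq)}{P^2}.$$

Therefore $P_0=pq$.

Since $r_z>0$, we have $z>0$. From (19), $u=p/z$, so an attractive halo has $p>0$ and $u>0$ everywhere. Put $k=q/p$. Then $d\ln u/d\ln r=-P/z^2$ becomes

$$\frac{d\ln u}{d\ln r}=-Q(u),\qquad Q(u)=1+2(1+k)u+ku^2>0 .\tag{20}$$

The remaining metric function is restricted by computing $h^{rr}$ in two ways. Equation (17) gives $B^{-2}+b^2/N^2$, while (19) gives $Ur_s^2=z^2/P=1/Q$. Hence

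$$\frac1Q-\frac1{B^2}=f^2,\qquad f=\frac bN .\tag{21}$$

These steps can be reversed. Suppose that $u>0$ obeys (20), and that (21) holds for some smooth function $f$. Set

$$p=1,\qquad q=k,\qquad z=\frac1u,\qquad N=\frac{Q}{ruAB},\qquad b=Nf .$$

Then $dz/dr=ABN$ and $A^2r^2U=z^2Q=z^2+2(1+k)z+k$. The three relations (19) follow, and $P_0=pq$. Thus (17) is Ricci-flat, and Sec. III D provides a static spherical sequence that converges to a dark solution with metric (16).

**Result 2.** *A metric (16) is that of an attractive halo if and only if $u=V^2>0$ obeys (20) for some constant $k$, and $Q^{-1}-B^{-2}$ is the square of a smooth function. In particular, every halo satisfies $B^2\ge-d\ln V^2/d\ln r$, and every smooth $B$ with $B^2>Q$ occurs.*

The free tilt of Sec. IV B affects $B$ but does not enter (20). The velocity and its slope at one radius fix $k$, and with it the entire rotation curve.

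### B. Plateau and Newtonian limit

For $k\ge0$ we have $Q\ge1+2u$. The curve then falls faster than Kepler's at every radius. Followed inward, $u$ diverges at a positive radius, because $\int^\infty du/(uQ)$ is finite. The case $k=0$ is the Schwarzschild curve.

Consequently $k<0$ whenever $Q<1$ at one radius, and also whenever the halo extends down to $r=0$. In this case $Q$ has exactly one positive root $u_0\equiv V_0^2$, and

$$k=-\frac{1+2u_0}{u_0(2+u_0)},\qquad Q=\Big(1-\frac u{u_0}\Big)\Big(1+\frac u{u_1}\Big),\qquad u_1=\frac{2+u_0}{1+2u_0}>\frac12 .\tag{22}$$

The condition $Q>0$ means $0<u<u_0$. Let $\delta=u_0/(u_0+u_1)$, so that $0<\delta<1$. Partial fractions give

$$\frac1{uQ}=\frac1u+\frac{1-\delta}{u_0-u}-\frac{\delta}{u_1+u}.$$

We now integrate (20) and $d\ln A=-du/Q$. With an integration constant $r_*>0$ and a suitable scale for $t$,

$$\frac r{r_*}=\Big(\frac{u_0}u-1\Big)\,\omega^{\delta},\qquad A=\omega^{-\delta u_1},\qquad \omega=\frac{1+u/u_1}{1-u/u_0}.\tag{23}$$

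As $r$ runs from $0$ to $\infty$, $u$ decreases monotonically from $u_0$ to $0$.

The first relation in (23) can be rearranged as

$$\frac u{u_0}\Big(1+\frac r{r_*}\Big)-1=\Big(1-\frac u{u_0}\Big)(\omega^\delta-1).$$

Since $\omega>1$, Bernoulli's inequality gives $0<\omega^\delta-1\le\delta(\omega-1)$. The right side therefore lies between $0$ and $\delta\,(u/u_0+u/u_1)=u/u_1<2u$.

**Result 3.** *Suppose that the rotation curve of an attractive halo falls more slowly than Kepler's at one radius, or that the halo extends down to $r=0$. Then the curve is given exactly by (23). At every radius it satisfies*

$$1<\frac{V^2(r)}{V_0^2}\Big(1+\frac r{r_*}\Big)<1+2V^2(r).\tag{24}$$

*All values $V_0>0$ and $r_*>0$ occur.*

The curve is flat for $r\ll r_*$ and Keplerian for $r\gg r_*$, with finite total mass $V_0^2r_*/G$. The limiting profile $V^2=V_0^2/(1+r/r_*)$ is that of the galaxy model introduced empirically by Jaffe [15].

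Since $Q>0$ on $(0,u]$ in all cases, $u\to0$ in any halo that extends to infinity. Curves that remain flat at infinity, such as those of [4,7], are therefore excluded.

### C. A cold halo and numerical estimates

For $k<0$ we may choose $B^2=1+2u$. This is allowed by Result 2, because $B^2-Q=-ku(2+u)>0$.

Define an effective density and pressures from the Einstein tensor of (16). The mass function is $\frac r2(1-B^{-2})=ru/(1+2u)$. Differentiating it with (20) gives the density. The radial Einstein equation and the Bianchi identity give the pressures:

$$4\pi G\rho=\frac{-k\,u^2(2+u)}{r^2(1+2u)^2}>0,\qquad P_r=0,\qquad P_\perp=\tfrac12V^2\rho .\tag{25}$$

This is the geometry of an Einstein cluster [16], obtained here in vacuum. For $V_0\ll1$ its pressure is negligible, and $4\pi G\rho\simeq V_0^2r_*^2/[r^2(r+r_*)^2]$. It bends light exactly as a cold halo of that density does in general relativity.

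The field $M_{ab}$ is what makes this possible. If $M_{ab}=0$, then $b=0$ and $B^2=Q\simeq r/(r+r_*)$. The spatial geometry would then be far from flat throughout the plateau.

For the value $V_0=238$ km/s used in [4], we have $u_0\approx6.3\times10^{-7}$. By (24), the Jaffe law then holds to about one part in $10^6$. For illustration, $r_*=100$ kpc corresponds to a total mass of about $1.3\times10^{12}M_\odot$.

### D. Role of the symmetry assumption

In Results 2 and 3 the shrinking circle must be static along with the four-metric. This assumption cannot be dropped. For any $A(r)>0$ and any constant $\mu>0$, consider the familiar embedding [17]

$$X^0=\mu^{-1}A\sinh\mu t,\qquad X^4=\mu^{-1}A\cosh\mu t,\qquad |\vec X|=r$$

in flat five-space. It induces (16) with $B^2=1+A'^2/\mu^2$. Translation along $X^4$ solves (13) with $N=\cosh(\mu t)/B>0$. Thus any $A$ occurs in a transversal limit, but through a circle whose profile depends on time.

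## VI. Conclusions

We have characterized the transversal zero-length limits of five-dimensional Hilbert-Palatini gravity, and found a necessary condition for all limits. The degenerate equations alone admit every four-metric. The requirement of being a limit removes the torsion and supplies the effective Einstein equations (13). It also shows that a well-defined part of the dark sector is a smooth limit of Kaluza-Klein solutions, while the rest of the torsionful sector of [4] is isolated from them.

For static spherical halos, the dimensional argument of [4] and the closure conditions of [7] are replaced by the exact law (20). Its flat solutions have two parameters, a finite mass and a definite outer decline. They can therefore be tested against rotation curves in regions where baryons are negligible.

The five-metrics (17) are locally the solitons of [13], which Wesson [18] proposed as dark matter on the basis of their induced density (see [14]). The emergent metrics here are those of tilted slices of these solitons, with $M_{ab}\neq0$. The tilt leaves the rotation curve unchanged, and it allows a nearly flat spatial geometry along the plateau.

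Several questions remain open. The function $B$, and with it the deflection of light, is bounded by (21) but not fixed, so the cold halo (25) is one allowed choice. The constants $V_0$ and $r_*$ are not related to a baryonic mass, since no matter has been coupled. The solutions are singular at $r=0$, like the isothermal sphere, and would have to be matched to a luminous interior. We have not examined their dynamical stability.
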